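\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cat}{\mathrm{CAT}(0)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corn}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Cubulating integer-valued kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We turn integer-valued conditionally negative definite functions into actions on $\cat$ cube complexes. This gives analytic characterizations of the finitely generated groups which act freely on such a complex, and of those with Property FW.
\end{abstract}

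\maketitle

\section{Introduction}

\noindent A function $\psi$ on a group $G$ is \emph{conditionally negative definite}, or \emph{cnd}, if $\psi(g)=\|g\cdot v-v\|^2$ for some isometric action of $G$ on a real Hilbert space and some point $v$. A countable group has Property (T) when all its cnd functions are bounded, and the Haagerup property when one of them is proper \cite{BHV}. The basic examples come from the spaces with walls of Haglund and Paulin \cite{HP} or, what amounts to the same by \cite{Sag,Nic,CN}, from $\cat$ cube complexes: the number of walls separating $o$ from $go$ is a cnd function of $g$ \cite{BJS,NR}.

One would like to recover walls from a cnd function. In general one only gets \emph{measured} walls \cite{RS,CDH}, and the loss is real. Haglund \cite{Hag} showed that the amenable group $BS(1,2)$ does not act properly on a $\cat$ cube complex. The group $SL_2(\Z[\sqrt2])$ has the Haagerup property, and yet it has \emph{Property FW}: all its actions on $\cat$ cube complexes have bounded orbits \cite{Cor}. Now a function which counts walls takes integer values. The aim of this paper is to show that this one feature is enough to bring the walls back.

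The closest earlier result is Cornulier's observation \cite[\S1.1]{Cor} that cube complexes can be replaced by the standard lattice $\ell^2(Y,\Z)$, where the coordinates provide the walls. An integer-valued cnd function comes with a lattice but with no coordinates, and the lattice need not embed equivariantly in a standard one, even after rescaling (Example~\ref{kesten}). Other antecedents are Host's description of the integer-valued coefficients of unitary representations \cite{Hos}, and the use of root lattices by Terwilliger and Deza \cite{TD} to study finite graphs of negative type.

We proceed as follows:
\[
\begin{CD}
\text{cnd function} @>>> \text{weakly closed lattice} @>>> \text{space with walls}
\end{CD}
\]
The walls are level sets of indecomposable vectors of the lattice. These vectors were introduced by Eichler \cite{Eic} and Kneser \cite{Kne}; see \cite{vG} for infinite rank. The idea of passing to weak limits, so as to reach vectors which are asymptotically orthogonal, appears in the work of Chevalier and Hrushovski \cite{CH}.

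Cube complexes are allowed to have infinite dimension, and distances are measured in the $1$--skeleton. Proper means metrically proper. We prove:

\begin{thmA}
Let $G$ be a finitely generated group, with word length $|\cdot|$, and let $\psi\colon G\to\Z$ be cnd. Then $G$ acts on a $\cat$ cube complex with a vertex $o$, in such a way that $\ell(g)=d(o,go)$ has the following properties:
\begin{itemize}
\item[(a)] $\ell$ is at most a constant multiple of $\psi$;
\item[(b)] $\ell$ and $\psi$ are bounded on the same finitely generated subgroups;
\item[(c)] if $\psi(g)\geq \kappa|g|$ for some $\kappa>0$ and all $g$, then the action is proper.
\end{itemize}
\end{thmA}

\begin{corn}
A finitely generated group acts freely on a $\cat$ cube complex if and only if it has an integer-valued cnd function which is unbounded on every non-trivial cyclic subgroup.
\end{corn}

The next result is the cubical counterpart of the Delorme--Guichardet theorem. It also shows that integrality need only hold approximately, and that the lattice may be Lorentzian, that is, of signature $(1,n)$ with $n\leq\infty$.

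\begin{thmB}
For a finitely generated group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ has Property FW;
\item[(b)] every integer-valued cnd function on $G$ is bounded;
\item[(c)] every cnd function $\psi$ on $G$ with $\sup_g \operatorname{dist}(\psi(g),\Z)<\frac18$ is bounded;
\item[(d)] every action of $G$ on a Lorentzian lattice has bounded orbits in the associated hyperbolic space.
\end{itemize}
\end{thmB}

If $\Z$ is replaced in (b) by any dense subgroup of $\R$, one gets Property (T) instead (Example~\ref{dense}). The implication (a)$\Rightarrow$(d) was known for lattices of finite rank, where rational hyperplanes serve as walls \cite{BHW}, and for subgroups of the plane Cremona group acting on the Picard--Manin lattice \cite{CC,LU}.

Section 2 deals with lattices. Theorem A is proved in Section 3, and Theorem B in Section 4.

One natural statement is missing. We do not know whether a proper integer-valued cnd function, with no assumption on its growth, always yields a proper action on a cube complex. Besides Theorem A, we can show that each infinite subset of the group is then unbounded in some action (Proposition~\ref{subsets}). We also characterize proper cubulation by means of graphs of negative type (Proposition~\ref{graphs}). Nothing is claimed about finite dimension or cocompactness.

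\section{Integral lattices}

\noindent We fix a real Hilbert space $H$.

\begin{defn}
An \emph{integral lattice} is an additive subgroup $L\subseteq H$ such that $\la u,v\ra\in\Z$ for all $u,v\in L$. It is \emph{closed} if it is closed in the weak topology of $H$. A non-zero vector of $L$ is \emph{indecomposable} if it is not the sum of two non-zero orthogonal vectors of $L$.
\end{defn}

By induction on the integer $\|v\|^2$, every $v\in L$ is a sum of indecomposable vectors.

\begin{lem}\label{closure}
The weak closure $\bar L$ of an integral lattice $L$ is an integral lattice.
\end{lem}

\begin{proof}
The closure of a subgroup is a subgroup. The inner product is weakly continuous in each variable, and $\Z$ is closed in $\R$. Hence $\la \bar L,L\ra\subseteq\Z$, and then $\la \bar L,\bar L\ra\subseteq\Z$.
\end{proof}

The following property of closed lattices will guarantee that two points are separated by finitely many walls.

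\begin{prop}\label{finite}
Let $L$ be a closed integral lattice, $v\in L$ and $M>0$. Only finitely many indecomposable vectors $r$ satisfy $\|r\|^2\leq M$ and $\la r,v\ra\neq0$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of distinct such vectors $r_n$ which converges weakly to some $u\in L$. The non-zero integers $\la r_n,v\ra$ converge to $\la u,v\ra$, so $u\neq0$. The integers $\la r_n,u\ra$ converge to $\la u,u\ra$, so $r_n-u$ is orthogonal to $u$ for all large $n$. As $r_n=u+(r_n-u)$ is indecomposable, we get $r_n=u$ for all large $n$, a contradiction.
\end{proof}

\begin{ex}
Let $(e_i)$ be an infinite orthonormal family, and let $L$ be generated by the differences $e_i-e_j$. These are indecomposable, and the conclusion of Proposition~\ref{finite} fails. In the weak closure they fall apart, and the indecomposable vectors are the $\pm e_i$.
\end{ex}

\section{From integral lattices to cube complexes}

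\noindent We begin with the complexes to be used. For a set $Y$, let $\Z^{(Y)}$ be the group of finitely supported functions $Y\to\Z$. It is a space with walls, the halfspaces being the sets $\{p: p(y)\leq k\}$ and their complements, and the wall metric is the $\ell^1$--metric. Joining points at distance $1$ gives a median graph, in which medians are taken coordinatewise. This graph is the $1$--skeleton of a $\cat$ cube complex; see \cite{Nic}.

Suppose that $G$ acts on $Y$, hence linearly on $\Z^{(Y)}$. A \emph{cocycle} with values in a $G$--module is a map $\beta$ with $\beta(gh)=\beta(g)+g\beta(h)$. A cocycle $\beta\colon G\to\Z^{(Y)}$ defines an action $p\mapsto gp+\beta(g)$ on the cube complex, in which $g$ moves the vertex $0$ by $\|\beta(g)\|_1$. The next lemma is standard.

\begin{lem}\label{round}
If $\|\beta\|_1$ is bounded on a subgroup $\Gamma$, then there is $p\in\Z^{(Y)}$ such that $\beta(g)=p-gp$ for all $g\in\Gamma$.
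\end{lem}

\begin{proof}
The action of $\Gamma$ extends to $\ell^2(Y)$, where it has a bounded orbit and hence a fixed point $\xi$. The function $p=\lfloor \xi+\frac12\rfloor$ is finitely supported. It is fixed, because rounding commutes with permutations of the coordinates and with integer translations.
\end{proof}

Now let $G$ be generated by a finite symmetric set $S$, and let $\psi\colon G\to\Z$ be cnd. There are an orthogonal representation of $G$ on a Hilbert space $H$, and a cocycle $b\colon G\to H$, with $\|b(g)\|^2=2\psi(g)$. Then
\begin{equation}\label{polar}
\la b(g),b(h)\ra=\psi(g)+\psi(h)-\psi(g^{-1}h),
\end{equation}
so $b(G)$ generates an integral lattice. It is invariant, as $gb(h)=b(gh)-b(g)$. Let $L$ be its weak closure.

Write each $b(s)$, $s\in S$, as a sum of indecomposable vectors of $L$, and let $R$ be the union of the $G$--orbits of the vectors used. Thus $R$ is a bounded set of indecomposable vectors, with finitely many orbits. The group $\Lambda$ generated by $R$ contains $b(G)$. By Proposition~\ref{finite} there is an equivariant homomorphism
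\[
\iota\colon\Lambda\to\Z^{(R)},\qquad (\iota v)(r)=\la v,r\ra ,
\]
which is injective because $R$ generates $\Lambda$. The action in Theorem A is the one defined by the cocycle
\[
\beta=\iota\circ b,\qquad\text{so that}\qquad \ell(g)=\sum_{r\in R}|\la b(g),r\ra| .
\]

Make $R$ into a graph by joining distinct vectors which are not orthogonal. This graph is locally finite, again by Proposition~\ref{finite}. Its connected components $C$ generate mutually orthogonal subgroups $\Lambda_C$, whose sum is $\Lambda$. As there are finitely many orbits, the number $D=\sup_r\sum_{r'}|\la r,r'\ra|$ is finite. By the Schur test, the map
\[
T\colon c\mapsto\sum_{r\in R}c(r)\,r
\]
is a bounded operator $\ell^2(R)\to H$, with $\|T\|^2\leq D$. Its adjoint restricts to $\iota$ on $\Lambda$.

\begin{prop}\label{upper}
We have $\ell\leq 2D\psi$.
\end{prop}

\begin{proof}
Since $\beta(g)$ has integer entries, $\|\beta(g)\|_1\leq\|\beta(g)\|_2^2\leq D\|b(g)\|^2$.
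\end{proof}

This is part (a) of Theorem A. The reverse direction is more delicate, because the operator $T^*T$ need not have a spectral gap. Part (c) follows from the next estimate, taking $\varepsilon<\kappa$.

\begin{prop}\label{linear}
For all $K,\varepsilon>0$ there is a constant $K'$ such that $\ell(g)\leq K$ implies $\psi(g)\leq\varepsilon|g|+K'$.
\end{prop}

\begin{proof}
Let $q=T^*T$, a bounded positive operator which commutes with $G$. Let $E_\delta$ be its spectral projection for the interval $(0,\delta]$, and put $\eta(\delta)=\sup_r\|E_\delta 1_r\|_2$. The projections $E_\delta$ tend strongly to $0$ as $\delta\to0$, and $R$ has finitely many orbits, so $\eta(\delta)\to0$.

Expanding $b(g)$ along a shortest word for $g$ gives $b(g)=Tc$ with $\|c\|_2\leq\|c\|_1\leq A|g|$, for a constant $A$. Then $qc=\beta(g)$. If $\|\beta(g)\|_1\leq K$, we have $\|E_\delta qc\|_2\leq K\eta(\delta)$. As $q(1-E_\delta)\leq q^2/\delta$, we obtain
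\[
2\psi(g)=\la c,E_\delta qc\ra+\la c,q(1-E_\delta)c\ra\leq AK\eta(\delta)\,|g|+K^2/\delta .
\]
It remains to choose $\delta$ small.
\end{proof}

For part (b) we need functionals on $\Lambda$ which may fail to be represented by vectors of $H$.

\begin{defn}
A \emph{relation} is an element $c\in\Z^{(R)}$ with $Tc=0$. An element $p\in\Z^{(R)}$ is \emph{admissible} if $\la p,c\ra=0$ for every relation $c$. It then defines a homomorphism $\hat p\colon\Lambda\to\Z$, by $\hat p(Tc)=\la p,c\ra$.
\end{defn}

For $v\in\Lambda$, the element $\iota v$ is admissible and it defines the homomorphism $\la v,\cdot\ra$. Translates of admissible elements are admissible. The restriction of a relation to a component of $R$ is a relation, by orthogonality. Hence the restriction of an admissible element to a component is admissible.

We will use Neumann's lemma \cite{Neu}: if a group acts on a set with all orbits infinite, then any finite subset can be moved off any other finite subset.

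\begin{prop}\label{subgroups}
Let $\Gamma\leq G$ be finitely generated. If $\ell$ is bounded on $\Gamma$, then so is $\psi$.
\end{prop}

\begin{proof}
By Lemma~\ref{round} there is $p\in\Z^{(R)}$ with $\beta(g)=p-gp$ on $\Gamma$. Split $R=R_0\sqcup R_1$, according to whether the $\Gamma$--orbit is finite or infinite. Adjacent vertices of a locally finite graph have commensurable stabilizers, so $R_0$ and $R_1$ are unions of components. Accordingly $p=p_0+p_1$, and on $\Gamma$ the cocycle $b$ is an orthogonal sum of cocycles $b_0+b_1$, with $\iota b_i(g)=p_i-gp_i$. The orbit of $p_0$ is finite and $\iota$ is injective, so $b_0$ takes finitely many values. We have to bound $b_1$.

First, $p_1$ is admissible. Given a relation $c$, Neumann's lemma provides $g\in\Gamma$ such that $gp_1$ and $c$ have disjoint supports. Then
\[
\la p_1,c\ra=\la p_1-gp_1,c\ra=\la b_1(g),Tc\ra=0 .
\]
Put $\varphi(g)=\hat p_1(b_1(g))=\hat p_1(b(g))$ for $g\in\Gamma$. As $g^{-1}b_1(g)=-b_1(g^{-1})$, we have
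\[
\|b_1(g)\|^2=\hat p_1\big(b_1(g)\big)-\hat p_1\big(g^{-1}b_1(g)\big)=\varphi(g)+\varphi(g^{-1}).
\]
The function $\varphi$ is the sum of the finitely many functions $\varphi_C(g)=\hat p_C(b(g))$, where $C$ is a component meeting the support of $p_1$, and $p_C$ is the restriction of $p_1$ to $C$. So it suffices to bound each $\varphi_C$.

Let $N\leq\Gamma$ be the pointwise stabilizer of $\supp p_C$. By local finiteness, $N$ has finite index in the stabilizer $\Gamma_r$ of each $r\in\supp p_C$. An element $n\in N$ preserves $C$ and $p_C$. Hence $\beta(n)=p-np$ vanishes on $C$, which means that $b(n)$ has no component in $\Lambda_C$. It follows that
\[
\varphi_C(ng)=\hat p_C\big(b(n)\big)+\hat p_C\big(nb(g)\big)=\varphi_C(g).
\]
Thus $\varphi_C$ is a function on the Schreier graph $N\backslash\Gamma$, formed with respect to a finite generating set of $\Gamma$.

For a generator $t$, write $b(t)=Tc_t$ with $c_t\in\Z^{(R)}$. Then
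\[
\varphi_C(gt)-\varphi_C(g)=\la p_C,gc_t\ra .
\]
This vanishes unless $gr'=r$ for some $r'\in\supp c_t$ and $r\in\supp p_C$. For given $r$ and $r'$, such elements $g$ form at most one right coset of $\Gamma_r$, hence finitely many right cosets of $N$. So $\varphi_C$ changes along only finitely many edges of the connected graph $N\backslash\Gamma$, and it is therefore bounded.
\end{proof}

Together with Proposition~\ref{upper} this gives part (b), and Theorem A is proved.

\begin{proof}[Proof of the Corollary]
A cyclic group of automorphisms of a $\cat$ cube complex has bounded orbits if and only if it fixes a point \cite{Ger}. So for a free action the integer-valued cnd function $d(o,go)$ is unbounded on each non-trivial cyclic subgroup. The converse follows from Theorem A(b).
\end{proof}

Arbitrary subsets can be handled as well, at the price of letting the action depend on the subset.

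\begin{prop}\label{subsets}
If $\psi$ is unbounded on a subset $X\subseteq G$, then $G$ has an action on a $\cat$ cube complex in which $Xo$ is unbounded.
\end{prop}

\begin{proof}
We may assume that $\ell$ is bounded on $X$. Pick $g_n\in X$ with $\psi(g_n)\to\infty$. The supports of the elements $\beta(g_n)$ have bounded size. After passing to a subsequence, they can be listed as $r_{n,1},\dots,r_{n,m}$ so that, for all $i$ and $i'$, the distance from $r_{n,i}$ to $r_{n,i'}$ in the graph $R$ is either finite and constant, or tends to infinity. Here different components are at infinite distance.

Group together the indices which stay at bounded distance. The graph $R$ is locally finite with finitely many orbits, and the values of $\beta(g_n)$ are bounded. So along a further subsequence
\[
\beta(g_n)=\sum_{j=1}^k h_{n,j}\,p_j\qquad (h_{n,j}\in G),
\]
where each $p_j$ is non-zero, independent of $n$ and supported in one component, and the supports of the $k$ summands are disjoint and move apart.

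Each $p_j$ is admissible. Indeed, it is enough to test it on a relation $c$ supported in its own component. For large $n$ the support of $h_{n,j}c$ misses the other summands, so $\la p_j,c\ra=\la\beta(g_n),h_{n,j}c\ra=0$.

Let $Y\subseteq\Z^{(R)}$ be the union of the $G$--orbits of the $p_j$. Members of $Y$ have bounded values and supports of bounded diameter, so each $r\in R$ lies in the support of finitely many of them. Hence $\beta'(g)=\big(\hat y(b(g))\big)_{y\in Y}$ defines a cocycle with values in $\Z^{(Y)}$. For each $n$, the elements $y_j=h_{n,j}p_j$ of $Y$ are distinct, and so
\[
2\psi(g_n)=\sum_{j=1}^k \hat y_j\big(b(g_n)\big)\leq\|\beta'(g_n)\|_1 .\qedhere
\]
\end{proof}

A connected graph has \emph{negative type} if there is a map $\Phi$ from its vertices to a Hilbert space with $\|\Phi(x)-\Phi(y)\|^2=2d(x,y)$. Median graphs have negative type. For graphs, no finiteness assumption is needed in the construction.

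\begin{prop}\label{graphs}
A group acts properly on a $\cat$ cube complex if and only if it acts properly on a connected graph of negative type.
\end{prop}

\begin{proof}
Only one direction needs proof. The group acts orthogonally on the closed span of the differences $\Phi(x)-\Phi(y)$, and these generate an integral lattice. Take for $R$ the set of all indecomposable vectors $r$ of its weak closure with $\|r\|^2\leq2$, and define $\iota$ as before. Then $g\mapsto\iota\big(\Phi(go)-\Phi(o)\big)$ is a cocycle. It suffices to show that $w=\Phi(x)-\Phi(y)$ satisfies $\|\iota w\|_1\geq\frac12d(x,y)$.

A geodesic of length $n$ from $y$ to $x$ gives $w=v_1+\dots+v_n$, where the $v_i$ are pairwise orthogonal and $\la w,v_i\ra=\|v_i\|^2=2$. Each $v_i$ lies in $R$, or is a sum of two orthogonal unit vectors of $R$. In both cases there is $r_i\in R$ with $\la w,r_i\ra\neq0$ and $\la v_i,r_i\ra=\|r_i\|^2$. By Bessel's inequality, a given vector occurs at most twice among the $r_i$.
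\end{proof}

\begin{ex}\label{kesten}
Let $F$ be the free group of rank $5$. The adjacency operator of its Cayley tree has norm $2\sqrt{9}=6$, by Kesten's theorem \cite{Kes}. So there is an integral lattice generated by vectors $r_g$, $g\in F$, where $\la r_g,r_h\ra$ equals $6$ if $g=h$, equals $-1$ if $g$ and $h$ are adjacent, and vanishes otherwise. The group $\Z\wr F$ acts on it by translations and rotations, which gives an integer-valued cnd function.

No rescaling of this lattice embeds equivariantly and isometrically in a standard lattice $\Z^{(Y)}$. Suppose it does, and let $p$ be the image of $r_1$. After doubling $Y$ to absorb signs, $F$ acts by permutations of $Y$. Assume that some $y\in\supp p$ has infinite stabilizer. A finite-index subgroup of that stabilizer fixes some points of $\supp p$, and has infinite orbits on the others. Neumann's lemma then gives $g\neq1$ with $\la p,gp\ra\geq p(y)^2>0$, which is false. So $F$ acts freely on the orbits $O$ meeting $\supp p$, and
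\[
\sum_{g\in F}\la p,gp\ra=\sum_O\Big(\sum_{y\in O}p(y)\Big)^2\geq0 .
\]
But the left-hand side is a positive multiple of $6-10$.
\end{ex}

\section{Property FW}

\noindent Throughout this section $G$ is generated by a finite symmetric set $S$. Theorem B rests on a countability criterion. Recall that $G$ has Property FW unless it has a codimension-one subgroup \cite{Sag,Ger}; so the criterion produces such a subgroup from data with no apparent periodicity.

\begin{defn}
A bounded function $G\to\Z^k$ is \emph{scattered} if the set of its left translates has countable closure, in the topology of pointwise convergence. The \emph{gradient} of $f\colon G\to\Z$ is the function $\nabla f\colon G\to\Z^S$ given by $\nabla f(g)=\big(f(gs)-f(g)\big)_{s\in S}$.
\end{defn}

\begin{prop}\label{scattered}
Suppose that $G$ has Property FW, and that $\nabla f$ is scattered. Then there are $h_1,\dots,h_m\in G$ and a function $\Phi$ such that
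\[
f(g)=\Phi\big(\nabla f(gh_1),\dots,\nabla f(gh_m)\big)\quad\text{for all }g\in G.
\]
In particular $f$ is bounded.
\end{prop}

\begin{proof}
Let $\Omega$ be the closure of the set of left translates of $\omega=\nabla f$. It is a countable compact $G$--space, with $g^{-1}\omega=\nabla f(g\,\cdot)$. We claim that every cocycle $\beta$ with values in the module $C(\Omega,\Z)$ of continuous functions is a coboundary.

The Cantor--Bendixson derivatives $\Omega^{(\alpha)}$ are compact, invariant, and eventually empty. Modify $\beta$ by a coboundary so that its values vanish on $\Omega^{(\alpha)}$, with $\alpha$ as small as possible. The union of the supports of the $\beta(s)$, $s\in S$, is compact, so $\alpha$ is not a non-zero limit ordinal. Suppose that $\alpha=\gamma+1$, and let $Y$ be the set of isolated points of $\Omega^{(\gamma)}$. The restriction of $\beta(g)$ to $\Omega^{(\gamma)}$ has compact support contained in $Y$. We thus get a cocycle with values in $\Z^{(Y)}$. By Property FW and Lemma~\ref{round}, it is the coboundary of some $p\in\Z^{(Y)}$. Since $\Omega$ is totally disconnected, $p$ extends from $\Omega^{(\gamma)}$ to an element of $C(\Omega,\Z)$. Subtracting the coboundary of this extension lowers $\alpha$, a contradiction. So $\alpha=0$, and the claim is proved.

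For each $h\in G$ there is a unique $\beta(h)\in C(\Omega,\Z)$ such that $f(gh)-f(g)=\beta(h)(g^{-1}\omega)$ for all $g$, and $\beta$ is a cocycle. Hence $\beta(h)=hP-P$ for some $P\in C(\Omega,\Z)$. Evaluating at $\omega$, we find $f(h)=f(1)+P(h^{-1}\omega)-P(\omega)$. Finally, $P$ depends on finitely many coordinates, by compactness.
\end{proof}

\begin{prop}\label{almost}
Suppose that $G$ has Property FW. If $\psi$ is cnd, and all its values are within $\varepsilon<\frac18$ of an integer, then $\psi$ is bounded.
\end{prop}

\begin{proof}
Write $\|b(g)\|^2=2\psi(g)$, for a cocycle $b$ with values in a separable Hilbert space. Let $[\,\cdot\,]$ denote the nearest integer. By \eqref{polar}, for $x,y\in G$ and $s,t\in S$,
\begin{equation}\label{mixed}
\la xb(s),yb(t)\ra=\psi(s^{-1}x^{-1}y)+\psi(x^{-1}yt)-\psi(s^{-1}x^{-1}yt)-\psi(x^{-1}y).
\end{equation}
So inner products between members of $B=\{xb(s): x\in G,\ s\in S\}$ are within $4\varepsilon<\frac12$ of an integer. Moreover, \eqref{mixed} remains true if we round the left-hand side and replace $\psi$ by $\psi_0=[\psi]$.

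For $\xi,\eta\in B$, the coefficient $x\mapsto[\la\xi,x\eta\ra]$ is scattered. Indeed, each limit of its left translates has the form $[\la\xi',x\eta\ra]$, with $\xi'$ in the weak closure of $G\xi$. Two such vectors $\xi',\xi''$ give the same function when $\|\xi'-\xi''\|\,\|\eta\|<1-8\varepsilon$, so by separability there are countably many limits. Let $\mathcal A$ be the class of functions obtained by applying an arbitrary map to finitely many such coefficients. Members of $\mathcal A$ are scattered, and $\mathcal A$ is stable under right translation and under $x\mapsto x^{-1}$. By Proposition~\ref{scattered}, a function whose gradient is in $\mathcal A$ is itself in $\mathcal A$.

For $t\in S$ put $f_t(x)=\psi_0(x^{-1}t)-\psi_0(x^{-1})$. The rounded form of \eqref{mixed} gives $f_t(xs)-f_t(x)=-[\la b(t),xb(s)\ra]$, so $f_t\in\mathcal A$. Next, $\psi_0(yt)-\psi_0(y)=f_t(y^{-1})$, so $\psi_0\in\mathcal A$. Thus $\psi_0$ is bounded, and so is $\psi$.
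\end{proof}

\begin{defn}
A \emph{Lorentzian lattice} is an abelian group $L$ with a symmetric bilinear form $L\times L\to\Z$, written $u\cdot v$, for which there is $x\in L$ such that $x\cdot x>0$ and the form is negative definite on $x^\perp$.
\end{defn}

Let $H$ be the completion of $L\otimes\R$ for the Hilbert norm
\[
\|v\|^2=\frac{2(v\cdot x)^2}{x\cdot x}-v\cdot v .
\]
The associated hyperbolic space is the set of positive lines in $H$, and its boundary is the set of null lines. An isometry $g$ of $L$ extends to $H$, and it moves the base point by a distance whose hyperbolic cosine is $|x\cdot gx|/(x\cdot x)$.

\begin{prop}\label{lorentz}
Suppose that $G$ has Property FW, and acts on a Lorentzian lattice $L$. Then $x\cdot gx$ is bounded.
\end{prop}

\begin{proof}
Twisting the action by a sign, we may assume that $G$ preserves the half of the positive cone which contains $x$. We may also assume that the orbit of $x$ generates $L$, so that $H$ is separable.

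Suppose first that some $g\in G$ is loxodromic. It has null eigenvectors $\xi_\pm$, with $x\cdot\xi_\pm>0$ and with eigenvalues $\lambda^{\pm1}$, where $\lambda>1$. The vector $r=x-g^{-1}x$ satisfies $r\cdot\xi_+<0<r\cdot\xi_-$. Hence
\begin{equation}\label{deep}
r\cdot g^nhx\to\mp\infty\quad\text{as }n\to\pm\infty,\quad\text{for every }h\in G.
\end{equation}
Let $f$ be the indicator function of $\{h\in G: r\cdot hx>0\}$. We show that $\nabla f$ is scattered. A left translate of $f$ is obtained by replacing $r$ with a vector of its orbit, so consider a sequence $r_n\in Gr$. Note that $r_n\cdot r_n$ is constant. After passing to a subsequence, there are two cases.

If $r_n\cdot x$ is bounded, then so is $\|r_n\|$, and we may assume that $r_n$ converges weakly to some $r'$. The translates of $f$ then converge to the indicator function of $\{h: r'\cdot hx>0\}$. As in Lemma~\ref{closure}, the form is integral on the weak closure of $L$. This closure is therefore norm-discrete, hence countable. So there are countably many such limits.

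If $|r_n\cdot x|\to\infty$, we may assume that $r_n/|r_n\cdot x|$ converges weakly to some $\nu$. Then $|\nu\cdot x|=1$, and $\nu\cdot\nu\geq0$ by lower semicontinuity of the norm. So $\nu\cdot hx$ is non-zero and has the sign of $\nu\cdot x$, for every $h$. The translates of $f$ converge to a constant, and those of $\nabla f$ converge to $0$.

Thus Proposition~\ref{scattered} applies to $f$. By \eqref{deep} we have $\nabla f(g^nh_i)=0$ for all $i$ when $|n|$ is large, and so $f(g^n)=f(g^{-n})$ for large $n$. This contradicts \eqref{deep}.

Hence $G$ has no loxodromic element. A group of isometries of a Gromov hyperbolic geodesic space, with unbounded orbits and no loxodromic element, fixes a point at infinity \cite[\S3]{CCMT}. So if $x\cdot gx$ were unbounded, $G$ would preserve a null line $\R\xi$. It would fix $\xi$, for an element rescaling $\xi$ is loxodromic. Then $g\mapsto gx-x$ would be a cocycle with values in $\xi^\perp$, where the form is negative semi-definite. Therefore
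\[
-(gx-x)\cdot(gx-x)=2(x\cdot gx-x\cdot x)
\]
would be an unbounded integer-valued cnd function, contrary to Proposition~\ref{almost}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Propositions~\ref{almost} and~\ref{lorentz} give (a)$\Rightarrow$(c) and (a)$\Rightarrow$(d). Clearly (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) because $d(o,go)$ is an integer-valued cnd function.

For (d)$\Rightarrow$(b), let $\psi\colon G\to\Z$ be cnd. Define an invariant form on the free abelian group with basis $(x_g)_{g\in G}$ by $x_g\cdot x_h=1+\psi(g^{-1}h)$. We have $x_1\cdot x_1=1$, and the form is negative semi-definite on the vectors with coefficient sum $0$. The quotient by the radical is thus a Lorentzian lattice, in which $x_1\cdot gx_1=1+\psi(g)$.
\end{proof}

\begin{ex}\label{dense}
Let $A$ be a dense subgroup of $\R$, and let $\psi$ be any cnd function on $G$. Choose a symmetric function $\theta\colon G\to\R$ with $\theta(1)=0$ and $\sum|\theta(g)|\leq1$, such that $\psi(g)+1+\theta(g)\in A$ for all $g\neq1$. Then $\delta_1-\theta$ is positive definite, so $\psi+1-(\delta_1-\theta)$ is cnd. It takes values in $A$, and it differs from $\psi$ by at most $2$.

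Consequently, for a non-zero subgroup $A\leq\R$, the boundedness of all $A$--valued cnd functions is equivalent to Property (T) if $A$ is dense, and to Property FW if $A$ is discrete. For instance, $SL_2(\Z[\sqrt2])$ has a proper cnd function with values in $\Z[\frac12]$, while all its integer-valued cnd functions are bounded.
\end{ex}

\end{document}
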